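\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\def\Zee{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\Cee{\mathbb{C}}
\def\Pee{\mathbb{P}}
\def\F{\mathbb{F}}
\def\B{\mathfrak{B}}
\def\U{\mathfrak{U}}
\def\Hk{\mathfrak{H}}
\def\scrO{\mathcal{O}}
\def\cA{\mathcal{A}}
\def\cC{\mathcal{C}}
\def\cF{\mathcal{F}}
\def\cH{\mathcal{H}}
\def\cL{\mathcal{L}}
\def\cM{\mathcal{M}}
\def\cP{\mathcal{P}}
\def\cQ{\mathcal{Q}}
\def\cY{\mathcal{Y}}
\def\cG{\mathcal{G}}
\def\fg{\mathfrak{g}}
\def\ft{\mathfrak{t}}
\def\fc{\mathfrak{c}}
\def\fm{\mathfrak{m}}
\def\pD{{}^pD}
\def\Pic{\operatorname{Pic}}
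\def\Ker{\operatorname{Ker}}
\def\Hom{\operatorname{Hom}}
\def\ad{\operatorname{ad}}
\def\Ad{\operatorname{Ad}}
\def\Gr{\operatorname{Gr}}
\def\ev{\operatorname{ev}}
\def\pr{\operatorname{pr}}
\def\Nm{\operatorname{Nm}}

\title{Principal Bundles and Cameral Covers:\\
A Lefschetz Theorem for the Spectral Construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

Let $X$ be a smooth complex projective curve of genus $g$, and let $G$ be a simple, simply connected complex group of rank $r$, with root system $R$ and Weyl group $W$. Write $\B$ for the moduli stack of $G$-bundles on $X$. We also allow the usual twisted versions of $\B$, such as the stack of vector bundles with a fixed determinant of any degree.

There are two general methods for writing down families of $G$-bundles, and both are used in the work of Friedman, Morgan and Witten \cite{FMW}. The parabolic construction deforms an unstable bundle. For $X$ elliptic, Friedman and Morgan \cite{FM} showed that the least unstable bundles occur in codimension $r+1$ and that their deformations give the whole moduli space. The spectral construction \cite{BNR,Fa,Ka,DG} starts instead from line bundles on a Galois cover of $X$ with group contained in $W$, a cameral cover. It produces an abelian variety $P$, the generalized Prym variety, and a morphism
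$$\Phi\colon P\to \B.$$
Direct images of line bundles are of this form, and so are the bundles underlying the Higgs bundles with a given smooth cameral curve. Here, unlike in the parabolic construction, it is not at all evident which bundles have been obtained. Given a condition on $G$-bundles, does some member of $P$ satisfy it, and what does the set of such members look like?

Brill--Noether theory consists of special cases of this question. Take $X=\Pee^1$ and $G=SL_n$, so that $P$ is a Jacobian, and ask that the bundle have many sections. The resulting locus is nonempty if its expected dimension is nonnegative, by Kempf \cite{Ke} and Kleiman--Laksov \cite{KL}, and connected if its expected dimension is positive, by Fulton--Lazarsfeld \cite{FL}. For $G=Spin(2n)$ one obtains the loci in ordinary Prym varieties studied by Bertram \cite{Ber}, De Concini--Pragacz \cite{DP} and Debarre \cite{Deb}, and more recently by Jensen \cite{Je}. For arbitrary splitting types of vector bundles on $\Pee^1$, existence is due to H. Larson \cite{La} and Cook-Powell--Jensen \cite{CPJ}. The class of the locus, and its irreducibility for a general cover, are due to Larson--Larson--Vogt \cite{LLV}. The proofs of these results depend on determinantal equations for the locus, or on a degeneration adapted to it.

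We shall show that existence and connectedness depend on neither. They hold for every group, every base curve, every cover and every closed condition on the bundle.

\begin{thmA}
Let $Z\subseteq\B$ be an irreducible closed substack of codimension $d$, and let $S\subseteq P$ be an irreducible closed subvariety.
\begin{enumerate}
\item[\rm (i)] If $\dim S\ge d$, then $S\cap\Phi^{-1}(Z)$ is nonempty.
\item[\rm (ii)] If $\dim S> d$, then $S\cap\Phi^{-1}(Z)$ is connected.
\item[\rm (iii)] In rational cohomology $\Phi^*[Z]=\delta(Z)\,\theta^d/d!$. Here $\theta$ is the pullback of the basic class in $H^2(\B;\Q)$, and $\delta(Z)$ is a positive integer which depends only on $Z$.
\end{enumerate}
\end{thmA}

The classical cases show that the bounds are sharp. The theorem applies to the closures of all Atiyah--Bott strata, to Brill--Noether conditions on any associated vector bundle, and to the closure of any subvariety of the moduli space of stable bundles. It says that subvarieties of $P$ and of $\B$ intersect as subvarieties of a projective space do, according to the theorems of B\'ezout and Fulton--Hansen \cite{FH}.

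Parts (i) and (ii) are the lowest case of a Lefschetz theorem with arbitrary perverse coefficients. We use coefficients in $\F=\Zee/\ell\Zee$ for a prime $\ell$, and in the next statement perverse sheaves on $\B$ are shifted so that the constant sheaf sits in degree zero.

\begin{thmB}
Let $\cF$ be a perverse sheaf on $\B$, and let $e\geq 0$. There is a complex $\cL$ on $\B$ with constant cohomology sheaves, and a morphism $\cL\to\cF$, with the following property. For every cameral cover and every smooth closed subvariety $S\subseteq P$ of dimension $e$, the map
$$H^i(S;\Phi^*\cL)\to H^i(S;\Phi^*\cF)$$
is bijective for $i<e$ and injective for $i=e$. If $H^*(\B;\cF)=0$, one can take $\cL=0$.
\end{thmB}

The dimension of $\Phi^{-1}(Z)$ may be larger than expected, as it is for special curves in the classical theory. In the simply laced case with full monodromy, we show that this does not happen in a range which grows linearly with the ramification. Let $b$ be the number of branch points of the cover, counted as in \S\ref{ss:prym}.

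\begin{thmC}
Suppose that the Galois group of the cover acts transitively on $R$. Let $Z\subseteq\B$ be an irreducible closed substack of codimension $d<\dim P$, and suppose that
$$b\ \ge\ |R|\,(|R|-1)(d+3)+4|R|\,(g-1).$$
Then $\Phi^{-1}(Z)$ is irreducible of codimension $d$, and its image is dense in $Z$. In particular, any given bundle arises from the spectral construction for every such cover with sufficiently many branch points.
\end{thmC}

We do not prove the sharp dimension statement for a general cover, which would be the analogue of the Gieseker--Petri theorem. For $SL_n$ and $X=\Pee^1$ it is proved in \cite{La,CPJ}.

The proof of Theorem B is modeled on the proof of the weak Lefschetz theorem by the Radon transform (see \cite{Br}), in which a linear section is moved in a simply connected family. No group acts transitively on $\B$, but Hecke modifications \cite{NR} can play the part of the general translates of Kleiman \cite{Kl}. We modify the bundles of a spectral family along root directions, at a large number $N$ of points of $X$. This gives a $(\Pee^1)^N$-bundle over $S$. The bundle is not a product, so it does not yet move $S$. However, it is built from line bundles of degree zero, and these become torsion after reduction modulo $p$. Over $\overline\F_p$, therefore, a finite cover of $S$ does move in a family with parameter space $(\Pee^1)^N$. The same line bundles, now as they vary along the cameral curve, show that a fixed covector on the parameter space can be critical at only finitely many points of $S$. This finiteness takes the place of the ampleness used in the classical proofs.

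The paper is arranged in five sections. Section 1 fixes notation and isolates the two properties of $\Phi$ on which the argument rests. Section 2 introduces products of Hecke lines and proves a Lefschetz theorem for them when the number of factors is large. In Section 3 we modify a spectral family and show that the modified family is well behaved outside a set of arbitrarily large codimension. Section 4 contains the reduction modulo $p$ and the proofs of Theorem B and of Theorem A(i), (ii). In Section 5 we compute the classes, recover the classical cases, and prove Theorem C. For the strata on $\Pee^1$, the integer $\delta(Z)$ turns out to be a count of reduced words, weighted by the same coroot integers which are the weights of the moduli space in \cite{FM}. The facts about perverse sheaves which we use are collected in an appendix.

\section{Preliminaries}

\subsection{Notation}\label{ss:not}

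Let $T\subseteq G$ be a maximal torus, with coroot lattice $\Lambda$, and let $\ft\subseteq\fg$ be the Lie algebras. Let $G_{\rm ad}$ be the adjoint group and $T_{\rm ad}$ the image of $T$. We fix root vectors $e_\alpha$, $\alpha\in R$, and write $\widetilde\alpha$ for the highest root and $\langle\cdot,\cdot\rangle$ for the Killing form.

Fix a $G_{\rm ad}$-bundle on $X$, and let $\cG$ be the associated group scheme with fiber $G$. Let $\B$ be the stack of $\cG$-torsors, which we simply call {\sl bundles}. If the $G_{\rm ad}$-bundle is trivial, these are the $G$-bundles. A bundle $\xi$ has an associated $G_{\rm ad}$-bundle, a Lie algebra bundle $\ad\xi$, and a group scheme of automorphisms $\cG_\xi$ over $X$. We use the following standard facts (see \cite{AB}).
\begin{enumerate}
\item[(B1)] The stack $\B$ is smooth. Its tangent space at $\xi$ is $H^1(X;\ad\xi)$, with dual $H^0(X;\ad\xi\otimes K_X)$.
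\item[(B2)] There are open substacks of finite type in $\B$ whose complements have arbitrarily large codimension.
\item[(B3)] The stack $\B$ is connected and simply connected. Indeed, it has the homotopy type of the classifying space of the gauge group, which is connected because $G$ is $2$-connected.
\item[(B4)] The ring $H^*(\B;\Q)$ is generated by the K\"unneth components of the characteristic classes of the universal bundle associated to homogeneous generators of the ring of invariant polynomials on $\fg$.
\end{enumerate}

Complexes of sheaves have coefficients in $\F=\Zee/\ell\Zee$, and are bounded and constructible on each open set of finite type. From now on we use the conventions of \cite{BBD} for the perverse $t$-structure. Thus the constant sheaf on a smooth variety $V$ lies in perverse degree $\dim V$.

\begin{defn}
A complex $\cF$ on $\B$ is {\sl admissible} if its pullback by every smooth morphism $V\to\B$ from a variety lies in $\pD^{\ge\dim V}(V)$.
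\end{defn}

The shifted perverse sheaves of Theorem B are admissible. An admissible complex has no cohomology sheaves in negative degrees, by Lemma~\ref{A:depth}.

\subsection{Cameral covers and Prym varieties}\label{ss:prym}

Let $\xi$ be a bundle, and let $\fc\subseteq\ad\xi$ be a subbundle whose generic fiber is a Cartan subalgebra. The corresponding maximal torus of the generic fiber of $\cG_\xi$ is split by a Galois cover $\pi\colon Y\to X$ with group $\Gamma\subseteq W$, where $Y$ is smooth, projective and connected. Over a dense open set $Y^0\subseteq Y$ on which $\pi$ is \'etale, we trivialize the $G_{\rm ad}$-bundle of $\xi$ in such a way that this torus becomes $T$. The eigenvalues of a local section of $\fc$ are integral over $\scrO_X$, and so $\fc\subseteq(\ft\otimes\pi_*\scrO_Y)^\Gamma$.

\begin{defn}
The pair $(\xi,\fc)$ is a {\sl cameral pair}, with {\sl cameral cover} $Y$, if $\fc=(\ft\otimes\pi_*\scrO_Y)^\Gamma$. Its {\sl Prym variety} $P$ is the identity component of $(\Pic^0Y\otimes\Lambda)^\Gamma$. We set $b=-2\deg\fc$.
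\end{defn}

If the local monodromies are reflections, $b$ is the number of branch points. In general a branch point is counted with the codimension in $\ft$ of the fixed space of its monodromy. The tangent space of $P$ is $H^1(X;\fc)$, so that
$$\dim P=\tfrac12b+r(g-1)+\dim\ft^\Gamma.$$

There are two basic examples. If $f\colon C\to X$ is any cover of degree $n$ by a smooth curve and $L$ is a line bundle on $C$, then $f_*L$ and the trace-free part of $f_*\scrO_C$ form a cameral pair for $SL_n$. If $\xi$ carries a Higgs field, with values in any line bundle, whose cameral curve is smooth and connected, then $\xi$ and the centralizer of the Higgs field form a cameral pair \cite{DG}, \cite[\S2.4]{Ngo}.

We now define $\Phi$. Let $\mathcal R$ be the Weil restriction of $T\times Y$ along $\pi$. It is a smooth commutative group scheme over $X$, whose torsors are the $T$-bundles on $Y$. The group $\Gamma$ acts on $\mathcal R$ through both $Y$ and $T$, and over a dense open subset of $X$ there is a homomorphism
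$$\Nm\colon\mathcal R\to\cG_\xi,\qquad \Nm(\tau)=\prod_{w\in\Gamma}w(\tau).$$
It extends over $X$. In fact, a holomorphic section of $\mathcal R$ over a small disc has the form $\exp\eta$, with $\eta$ a section of $\ft\otimes\pi_*\scrO_Y$. Its norm is the exponential of the section $\sum_ww(\eta)$ of $\fc\subseteq\ad\xi$. Thus $\Nm$ has no poles along the fibers of $\mathcal R$.

Let $\cQ$ be the restriction to $Y\times P$ of the Poincar\'e $T$-bundle, normalized to be trivial over one point of $Y$. We regard $\cQ$ as an $\mathcal R$-torsor and twist $\xi$ by it, via $\Nm$. The resulting family of bundles is the morphism $\Phi\colon P\to\B$. Since $\mathcal R$ centralizes $\fc$, every member $\xi'$ of the family has $\fc\subseteq\ad\xi'$. Up to the factor $|\Gamma|$, the differential of $\Phi$ is the natural map
\begin{equation}\label{dPhi}
H^1(X;\fc)\to H^1(X;\ad\xi').
\end{equation}
In the two examples, $\Phi$ is the usual family, parametrized by a component of a fiber of the norm map or of the Hitchin map, pulled back by an isogeny. In the theorems of the introduction, $\Phi$ is the morphism attached to an arbitrary cameral pair.

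\subsection{Spectral families}

\begin{defn}\label{spectral}
Let $S$ be a projective scheme. A morphism $\Phi\colon S\to\B$ is a {\sl spectral family} if the following data exist: a finite cover $\pi\colon Y\to X$ by a smooth connected curve, a dense open set $Y^0\subseteq Y$ on which $\pi$ is \'etale, a $T_{\rm ad}$-bundle $\cP$ on $Y\times S$, and an isomorphism over $Y^0\times S$ between the $G_{\rm ad}$-bundle of the family and the one induced by $\cP$. The line bundles $L_\beta$ on $Y\times S$ associated to $\cP$ by the roots $\beta$ are required to satisfy:
\begin{enumerate}
\item[(S1)] The restriction of $L_\beta$ to $\{y\}\times S$ is numerically trivial for all $y\in Y$.
\item[(S2)] The morphism $S\to\prod_{\beta\in R}\Pic Y$ defined by the $L_\beta$ is finite.
\end{enumerate}
\end{defn}

The pullback of a spectral family by a finite morphism $S'\to S$ is again spectral. So the next lemma applies as well to all subvarieties of $P$ and to their normalizations.

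\begin{lemma}\label{prymspectral}
The morphism $\Phi\colon P\to\B$ attached to a cameral pair is a spectral family. Moreover, over all of $Y\times P$, the $G_{\rm ad}$-bundle of the family has a reduction to a Borel subgroup whose associated $T_{\rm ad}$-bundle is $\cP$.
\end{lemma}
\begin{proof}
A Borel subgroup containing $T$ defines a Borel reduction of $\pi^*\xi$ over $Y^0$, which extends over $Y$. Let $\cP_0$ be its $T_{\rm ad}$-bundle. The reduction is preserved by $\pi^*\mathcal R$, since this is true generically. The resulting homomorphism $\pi^*\mathcal R\to T$ is the product of the $\Gamma$-translates of the evaluation map. Hence the twisted family has a Borel reduction over $Y\times P$, which comes from a reduction to $T_{\rm ad}$ over $Y^0\times P$. Its $T_{\rm ad}$-bundle $\cP$ is the product of $\cP_0$ with the bundles $w(\cQ)$, $w\in\Gamma$.

Each $w(\cQ)$ is algebraically trivial on $\{y\}\times P$, which gives (S1). Since $\Gamma$ fixes $P$ pointwise, the classifying map of $\cP$ is, up to a translation and an isogeny, $|\Gamma|$ times the inclusion of $P$ in $\Pic^0Y\otimes\Lambda$. This gives (S2).
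\end{proof}

\section{Hecke lines and Hecke cubes}

\subsection{Modifications along a root}\label{ss:lines}

Let $\Gr=G((t))/G[[t]]$ be the affine Grassmannian. Choose a coordinate $t$ at $x\in X$ and a trivialization of the $G_{\rm ad}$-bundle of $\xi$ on the formal disc. Then $\Gr$ parametrizes the {\sl modifications} of $\xi$ at $x$, that is, the bundles equipped with an isomorphism to $\xi$ over $X-\{x\}$. A change of trivialization acts through $G_{\rm ad}[[t]]$.

For a root $\alpha$, let $\lambda_\alpha\subseteq\Gr$ be the closure of the curve
$$c\mapsto\exp(ce_\alpha/t)\,G[[t]],\qquad c\in\Cee.$$
It is an orbit of the copy of $SL_2$ generated by $e_\alpha/t$ and $te_{-\alpha}$, and is isomorphic to $\Pee^1$. We need three of its properties.
\begin{enumerate}
\item[(H1)] For finite $c$, the sections of the adjoint bundle of the modification form the lattice $\Ad(\exp(ce_\alpha/t))\,\fg[[t]]$. For all $c\in\Pee^1$, the corresponding lattice lies in $t^{-3}\fg[[t]]$.
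\item[(H2)] The tangent vector to $\lambda_\alpha$ at $c=0$ maps to the element of $H^1(X;\ad\xi)$ given, as a linear function on $H^0(X;\ad\xi\otimes K_X)$, by $\varphi\mapsto\langle(\varphi/dt)(x),e_\alpha\rangle$, up to sign.
\item[(H3)] The group $T_{\rm ad}[[t]]$ preserves $\lambda_\alpha$, and $\tau$ acts by $c\mapsto\alpha(\tau(0))\,c$.
\end{enumerate}
The first holds because $(\ad e_\alpha)^4=0$, and the second is the residue pairing. The third holds because $\alpha(\tau)c/t$ and $\alpha(\tau(0))c/t$ differ by an element of $\Cee[[t]]$.

\subsection{The family of all Hecke cubes}\label{ss:cubes}

The curve $\lambda_{\widetilde\alpha}$ is the one-dimensional Schubert variety of $\Gr$. Its stabilizer is the parahoric subgroup $H\subseteq G((t))$ corresponding to the affine simple root together with the simple roots orthogonal to $\widetilde\alpha$. This group acts transitively on $\lambda_{\widetilde\alpha}$. The isotropy group $H\cap G[[t]]$ is the inverse image of the parabolic subgroup $Q\subseteq G$ which fixes the line $\Cee e_{\widetilde\alpha}$. Thus every long root line in the fiber $(\ad\xi)_x$ determines a family of modifications of $\xi$ parametrized by $\Pee^1$, which we call a {\sl Hecke line}. Hecke lines at $n$ distinct points determine a morphism $h\colon(\Pee^1)^n\to\B$, which we call a {\sl Hecke cube}.

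Fix distinct points $x_1,\dots,x_n$. The group $G((t))^n$ acts on the stack of bundles with trivializations on the formal discs at these points. Let $\U$ and $\Hk$ be its quotients by $(H\cap G[[t]])^n$ and by $H^n$. These are stacks of parahoric bundles, and are smooth algebraic stacks \cite{He}. There are smooth, proper, representable morphisms
$$\B\xleftarrow{\ \ev\ }\U\xrightarrow{\ q\ }\Hk$$
with fibers $(G/Q)^n$ and $(\Pee^1)^n$ respectively. A point of $\U$ is a bundle together with a long root line at each $x_j$. The fiber of $q$ through this point, mapped to $\B$ by $\ev$, is the corresponding Hecke cube. By (B3), the stack $\U$ is connected and simply connected, and therefore so is $\Hk$.

\begin{lemma}\label{cubesmooth}
Given $k$, for all sufficiently large $n$ and every choice of the $x_j$, the morphism $(\ev,q)\colon\U\to\B\times\Hk$ is smooth outside a closed substack of codimension at least $k$.
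\end{lemma}
\begin{proof}
By (B2) it suffices to work over an open substack of $\B$ of finite type. There is then a constant $C$ which bounds both the dimension of $H^0(X;\ad\xi\otimes K_X)$ and the number of zeros of any nonzero section $\varphi$.

The morphism is smooth at $(\xi,[e_1],\dots,[e_n])$ if the tangent directions of the $n$ Hecke lines span $H^1(X;\ad\xi)$. By (H2), this fails only if some $\varphi\neq0$ satisfies $\langle\varphi(x_j),e_j\rangle=0$ for all $j$. Since $G/Q\subseteq\Pee(\fg)$ is irreducible and lies in no hyperplane, for a given $\varphi$ these equations define a subset of $(G/Q)^n$ of codimension at least $n-C$. The union over all $\varphi$ has codimension at least $n-2C$.
\end{proof}

\subsection{The Lefschetz theorem for large cubes}

\begin{proposition}\label{cubes}
Let $\cF$ be an admissible complex with $H^i(\B;\cF)=0$ for $i<m$. If $n$ is sufficiently large, then for every Hecke cube $h\colon(\Pee^1)^n\to\B$ we have $H^i((\Pee^1)^n;h^*\cF)=0$ for $i<m$.
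\end{proposition}
\begin{proof}
Choose $n$ by Lemma~\ref{cubesmooth} with $k=m+1$, and set $K=Rq_*\ev^*\cF$. The stalks of $K$ are the cohomology groups in question. Let $i_0$ be the least integer with $\cH^{i_0}(K)\ne0$, and suppose that $i_0<m$.

Let $V\to\Hk$ be a smooth chart, and let $u$ be a function on $V$ with nowhere vanishing differential. On the smooth variety $\U_V=\U\times_\Hk V$, the complex $\ev^*\cF$ lies in $\pD^{\ge\dim\U_V}$. By (V3) of the appendix, its vanishing cycles with respect to $u\circ q$ are supported where $(\ev,q)$ is not smooth, hence in codimension at least $m+1$. By (V2) and Lemma~\ref{A:depth}, they lie in degrees $\ge m$. By (V1), the same is true of $\phi_uK$. Lemma~\ref{A:const} now shows that $\cH^{i_0}(K)$ is locally constant. It is constant because $\Hk$ is simply connected, and so
$$H^{i_0}(\U;\ev^*\cF)=H^0(\Hk;\cH^{i_0}(K))\neq0.$$

On the other hand, $R\ev_*\ev^*\cF=\cF\otimes R\ev_*\F$, and the sheaves $R^j\ev_*\F$ are constant by (B3). The hypothesis on $\cF$ therefore gives $H^i(\U;\ev^*\cF)=0$ for $i<m$, a contradiction.
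\end{proof}

\section{Modifications of a spectral family}

\subsection{The enlarged family}\label{ss:enlarged}

Let $\Phi\colon S\to\B$ be a spectral family, and write $\xi_s=\Phi(s)$. Choose points $y_1,\dots,y_N\in Y^0$ with distinct images $x_1,\dots,x_N$ in $X$, and roots $\alpha_1,\dots,\alpha_N$. Since $\pi$ is \'etale at $y_i$, the bundle $\cP$ gives a reduction of the family to $T_{\rm ad}$ on the formal disc at $x_i$. By (H3), the curves $\lambda_{\alpha_i}$ then fit together into a $\Pee^1$-bundle over $S$, namely the projective completion of the line bundle
$$M_i=L_{\alpha_i}|\{y_i\}\times S.$$
Let $\pr\colon\cY\to S$ be the fiber product of these $N$ bundles. Modifying at all of the $x_i$ at once defines a morphism
$$\Psi\colon\cY\to\B$$
whose restriction to the zero section is $\Phi$.

Given $s$, we choose bases of the lines $(M_i)_s$, and write a point of the fiber $\cY_s$ as $(s,c)$ with $c\in(\Pee^1)^N$. Let $\xi_{s,c}$ be the corresponding bundle, and let
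$$\kappa_{s,c}\colon T_c(\Pee^1)^N\to H^1(X;\ad\xi_{s,c})$$
be the differential of $\Psi$ along the fiber.

An element $\varphi\in H^0(X;\ad\xi_{s,c}\otimes K_X)$ may be viewed as a meromorphic section of $\ad\xi_s\otimes K_X$. When we speak of its poles, we mean its poles in this sense. By (H1) they have order at most $3$, and they occur only at those $x_i$ for which $c_i\neq0$. Over $Y^0$ there is a decomposition
$$\varphi=\varphi_0+\sum_{\beta\in R}\varphi_\beta,$$
where $\varphi_0$ has values in $\ft$ and $\varphi_\beta$ has values in $L_\beta$.

\begin{defn}\label{baddef}
Let $\Sigma_0\subseteq\cY$ be the set of $(s,c)$ for which $\kappa_{s,c}$ is not surjective. For a nonzero cocharacter $z$ of $T_{\rm ad}$, let $\Sigma_z$ be the set of $(s,c)$ for which there is a nonzero $\varphi\in H^0(X;\ad\xi_{s,c}\otimes K_X)$ with $\varphi_\beta=0$ whenever $\beta(z)\neq0$. The {\sl bad set} $\Sigma$ is the union of $\Sigma_0$ and all the $\Sigma_z$.
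\end{defn}

Each of these sets is the image of a closed subset of the space of pairs consisting of a point $(s,c)$ and a line in $H^0(X;\ad\xi_{s,c}\otimes K_X)$. This space is projective over $\cY$. There are only finitely many distinct $\Sigma_z$, so $\Sigma$ is closed.

\subsection{The codimension of the bad set}

\begin{proposition}\label{bad}
Given $k$, there is an integer $M$ with the following property. If every root occurs at least $M$ times among the $\alpha_i$, then $\Sigma\cap\cY_s$ has codimension greater than $k$ in $\cY_s$ for every $s\in S$.
\end{proposition}

We begin with a local computation.

\begin{lemma}\label{local}
Suppose that $\varphi\in H^0(X;\ad\xi_{s,c}\otimes K_X)$ satisfies $\varphi_\beta=0$ whenever $\beta(z)\ne0$. If $\alpha_i(z)\neq0$ and $c_i=1$, then $\varphi$ has no pole at $x_i$, and $[e_{\alpha_i},\varphi]$ vanishes at $y_i$.
\end{lemma}
\begin{proof}
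Trivialize $\cP$ near $y_i$. By (H1), the sum
$$\sum_{j\ge0}\frac{(-1)^j}{j!\,t^j}\,(\ad e_{\alpha_i})^j\varphi$$
lies in $\fg[[t]]\,dt$. The $j$th term has weight $j\alpha_i(z)$ under $z$. These weights are distinct, so each term lies in $\fg[[t]]\,dt$. The terms with $j=0$ and $j=1$ give the two assertions.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{bad}]
By a {\sl coefficient} of $\varphi$ we mean one of the $\varphi_\beta$ or one of the $\beta(\varphi_0)$. The isomorphism of Definition~\ref{spectral} has poles of bounded order along $(Y-Y^0)\times S$, and the degrees of the $L_\beta$ on $Y$ are bounded. Hence there is a constant $C$, depending only on the spectral family, such that:
\begin{itemize}
\item[$(*)$] if $\varphi$ has poles at no more than $j$ of the $x_i$, then a nonzero coefficient of $\varphi$ has at most $C(j+1)$ zeros on $Y^0$.
\end{itemize}
Put
$$M_1=k+C(k+1)+1,\qquad M=M_1+k+C(k+M_1|R|+1)+1.$$

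A nonempty closed subset of $(\Pee^1)^N$ of codimension at most $k$ maps onto the product of some $N-k$ of the factors. So, however we prescribe values for the $c_i$, such a subset contains a point which has the prescribed values at all but at most $k$ indices. We use this to rule out a component of codimension at most $k$ in each of the sets of Definition~\ref{baddef}.

Consider first $\Sigma_z$. Prescribe $c_i=1$ if $\alpha_i(z)\ne0$, and $c_i=0$ otherwise. Let $\varphi\neq 0$ be a section as in the definition of $\Sigma_z$, at a point with at most $k$ exceptional indices. By Lemma~\ref{local}, $\varphi$ has at most $k$ poles. Moreover, for each root $\alpha$ with $\alpha(z)\ne0$, the bracket $[e_\alpha,\varphi]$ vanishes at $M_1-k>C(k+1)$ or more points of $Y^0$. The components of this bracket are constant multiples of coefficients of $\varphi$, so by $(*)$ it vanishes identically. Now the $e_\alpha$ with $\alpha(z)\neq0$ generate a nonzero ideal of $\fg$, and hence generate $\fg$. Thus $\varphi=0$, a contradiction.

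Next consider $\Sigma_0$. For each root $\alpha$, prescribe $c_i=1$ for exactly $M_1$ of the indices with $\alpha_i=\alpha$, and $c_i=0$ for the rest. At a point of $\Sigma_0$ with at most $k$ exceptional indices, choose $\varphi\neq0$ annihilating the image of $\kappa_{s,c}$. It has at most $k+M_1|R|$ poles. By (H2), $\varphi_{-\alpha_i}$ vanishes at $y_i$ whenever $c_i=0$. Thus every $\varphi_\beta$ has at least $M-M_1-k$ zeros, and so vanishes identically by $(*)$. We can therefore apply Lemma~\ref{local} with $z$ regular. As in the previous paragraph, $\varphi$ has at most $k$ poles, each $[e_\alpha,\varphi]$ has at least $M_1-k$ zeros, and hence $\varphi=0$. This is again a contradiction.
\end{proof}

\section{The Lefschetz theorem}

\subsection{Statement of the theorem}

\begin{theorem}\label{main}
Let $\Phi\colon S\to\B$ be a spectral family with $\dim S=e$, and let $\cA\in\pD^{\ge e}(S)$. Let $\cF$ be an admissible complex on $\B$, and let $m\le e$. If $H^i(\B;\cF)=0$ for $i<m$, then
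$$H^i(S;\cA\otimes\Phi^*\cF)=0\qquad\text{for }i<m.$$
\end{theorem}

If $S$ is smooth of pure dimension $e$, we can take $\cA$ to be the constant sheaf. In every case $\cA$ lies in nonnegative degrees, by Lemma~\ref{A:depth}. The proof occupies \S\S\ref{ss:modp}--\ref{ss:complete}.

\subsection{Reduction modulo $p$}\label{ss:modp}

Let $n$ be as in Proposition~\ref{cubes}, and let $M\geq n$ be as in Proposition~\ref{bad} with $k=2e+1$. Form $\cY$, using each root $M$ times. Select $n$ indices with $\alpha_i=\widetilde\alpha$, and let $\rho\colon\cY\to\cY'$ be the projection which forgets these $n$ factors. The fibers of $\rho$ are Hecke cubes. Thus:
\begin{enumerate}
\item[(a)] $R^i\rho_*\Psi^*\cF=0$ for $i<m$;
\item[(b)] $\Sigma$ has codimension at least $2e+2$ in every fiber of $\cY\to S$.
\end{enumerate}

From this point on, $\cF$ enters only through its pullbacks to $\cY$ and to a smooth chart of finite type covering $\Psi(\cY)$. All of our data are therefore of finite type. They can be defined over a finitely generated subring $A\subseteq\Cee$ in which $\ell$ is invertible and over which the Killing form is nondegenerate. We enlarge and localize $A$ so that the following are the same for every geometric fiber over $\operatorname{Spec}A$ as they are over $\Cee$: the dimension of $S$; conditions (S1), (S2), (a) and (b); the lower bounds for the perverse degrees of $\cA$ and $\cF$; and the groups $H^i(S;\cA\otimes\Phi^*\cF)$. For the statements about sheaves, this is the procedure of \cite[\S6.1]{BBD}. For (b), note that Definition~\ref{baddef} makes sense over $A$ and commutes with passage to the fibers. It thus suffices to prove the theorem for the fiber over a geometric closed point.

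{\bf Until the end of \S\ref{ss:complete}, the ground field is $\overline\F_p$.}

By (S1), the line bundles $M_i$ are now torsion in $\Pic S$. So they are all trivialized by a torsor $S'\to S$ under a product of group schemes of roots of unity. Such a torsor is the composition of a universal homeomorphism and a Galois \'etale cover. The pullback of $\cA$ therefore still lies in $\pD^{\ge e}$. By the Hochschild--Serre spectral sequence, vanishing in degrees $<m$ on $S'$ implies vanishing in degrees $<m$ on $S$. The other conditions are clearly preserved by the base change.

We may therefore assume that
$$\cY=S\times F,\qquad F=(\Pee^1)^N,\qquad \Psi|S\times\{0\}=\Phi.$$
Let $f\colon S\times F\to F$ be the projection, and let $F^0=F-f(\Sigma)$. By (b), the complement of $F^0$ has codimension at least $e+2$ in $F$. In particular $F^0$ is simply connected, by purity of the branch locus.

\subsection{Finiteness of the critical set}

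\begin{proposition}\label{finite}
Let $c$ be a closed point of $F^0$, and let $\omega\in T_c^*F$ be nonzero. Then the map
$$(\kappa_{s,c},\omega)\colon T_cF\to H^1(X;\ad\xi_{s,c})\oplus\overline\F_p$$
is surjective for all but finitely many closed points $s\in S$.
\end{proposition}
\begin{proof}
The set where surjectivity fails is closed. If it is infinite, it contains a complete irreducible curve. Let $B$ be the normalization of this curve, let $\Xi$ be the family of bundles $\xi_{s,c}$ on $X\times B$, and let $p_B\colon X\times B\to B$ be the projection. Since $c\in F^0$, the Kodaira--Spencer map
$$\kappa\colon T_cF\otimes\scrO_B\to R^1p_{B*}\ad\Xi$$
is surjective. At each point of $B$, the covector $\omega$ vanishes on $\Ker\kappa_{s,c}$. So the homomorphism $\omega\colon T_cF\otimes\scrO_B\to\scrO_B$ vanishes on the sheaf $\Ker\kappa$ generically, and hence everywhere. It therefore factors through a nonzero homomorphism $R^1p_{B*}\ad\Xi\to\scrO_B$. By relative duality, this homomorphism is a nonzero section
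$$\varphi\in H^0(X\times B;\ad\Xi\otimes K_X).$$

Suppose that $\varphi_\beta\ne0$. For general $y\in Y^0$, it restricts to a nonzero regular section of $L_\beta|\{y\}\times B$. This line bundle has degree zero by (S1), so it is trivial. It is then trivial for all $y\in Y$, and by the seesaw principle $L_\beta|Y\times B$ is pulled back from $Y$. Thus the morphism $B\to\Pic Y$ defined by $\beta$ is constant.

The characters of $T_{\rm ad}$ for which the associated morphism $B\to\Pic Y$ is constant form a subgroup of the root lattice. This subgroup is saturated because $B$ is connected, and it is proper by (S2). Hence it is annihilated by a nonzero cocharacter $z$. We have shown that $\varphi_\beta=0$ whenever $\beta(z)\neq0$. Restricting $\varphi$ to a general point $s$ of $B$, we find that $(s,c)\in\Sigma_z$. This contradicts $c\in F^0$.
\end{proof}

\subsection{Completion of the proof of Theorem~\ref{main}}\label{ss:complete}

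Set
$$\cM=\pr^*\cA\otimes\Psi^*\cF,\qquad K=Rf_*\cM.$$
The stalk of $K$ at $0\in F$ computes $H^*(S;\cA\otimes\Phi^*\cF)$. We shall show that $\cH^i(K)=0$ on all of $F$ for $i<m$. By Lemma~\ref{A:pull}, $\cM\in\pD^{\ge e+N}$.

\begin{lemma}\label{lisse}
For $i<e$, the sheaf $\cH^i(K)$ is constant on $F^0$.
\end{lemma}
\begin{proof}
Let $u$ be a function with nowhere vanishing differential on an open set $V\subseteq F^0$. Let $D\subseteq S\times V$ be the closed set where
$$(\pr,\Psi,u\circ f)\colon S\times V\to S\times\B\times\mathbb A^1$$
is not smooth. Smoothness can be tested on the fibers over $S$. So Proposition~\ref{finite}, with $\omega=du$, shows that the proper morphism $D\to V$ is finite.

By (V3), the complex $\phi_{u\circ f}\cM[-1]$ is supported on $D$, and by (V2) it lies in $\pD^{\ge e+N}$. Direct image by a finite morphism is $t$-exact, so $\phi_uK[-1]\in\pD^{\ge e+N}$ by (V1). Lemma~\ref{A:beil} shows that $\cH^i(K)$ is locally constant on $F^0$ for $i<e$. Finally, $F^0$ is simply connected.
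\end{proof}

Let $j\colon F^0\to F$ be the inclusion. The set $S\times(F-F^0)$ has dimension at most $N-2$. Applying Lemma~\ref{A:depth} to $\cM$, and then applying $Rf_*$, we see that the cone of $K\to Rj_*j^*K$ lies in degrees $\ge e+1$.

Now let $i_0$ be the least integer with $\cH^{i_0}(K)\neq0$, and suppose that $i_0<m$. Since $m\le e$, we have $\cH^{i_0}(K)=j_*j^*\cH^{i_0}(K)$, and this sheaf is constant by Lemma~\ref{lisse}. Hence
$$H^{i_0}(S\times F;\cM)=H^0(F;\cH^{i_0}(K))\ne0.$$
But $R\rho_*\cM$ is the tensor product of $R\rho_*\Psi^*\cF$ with the pullback of $\cA$, so by (a) it lies in degrees $\ge m$. Thus $H^i(S\times F;\cM)=0$ for $i<m$. This contradiction proves Theorem~\ref{main}. \qed

\subsection{Existence and connectedness}

We return to the complex numbers. The following corollary contains parts (i) and (ii) of Theorem A.

\begin{corollary}\label{conn}
Let $\Phi\colon S\to\B$ be a spectral family, with $S$ irreducible of dimension $e$. Let $Z$ be an irreducible stack, and let $\iota\colon Z\to\B$ be a finite representable morphism whose image has codimension $d$. Then $S\times_\B Z$ is nonempty if $e\ge d$, and connected if $e>d$.
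\end{corollary}
\begin{proof}
We may replace $S$ and $Z$ by their normalizations. Let $I_S$ and $I_Z$ be their intersection complexes, shifted so as to equal $\F$ on the smooth loci. They lie in nonnegative degrees, and by normality their cohomology sheaves in degree zero are constant of rank one.

Let $\cC$ be the cone of the natural map $\F\to\iota_*I_Z$ on $\B$. Then $\cF=\cC[-d]$ is admissible. For $d\ge1$ this is because $\iota_*I_Z[-d]$ and $\F[1-d]$ are admissible. For $d=0$ it is because the map is an injection of shifted perverse sheaves, the constant one being simple. Since $Z$ is connected and $H^1(\B;\F)=0$, we have $H^i(\B;\cC)=0$ for $i\le0$.

Apply Theorem~\ref{main} with $\cA=I_S$ and $m=\min(e,d+1)$. It gives
$$H^i(S;I_S\otimes\Phi^*\cC)=0\qquad\text{for }i<\min(e-d,1).$$
Consider the map
$$\F=H^0(S;I_S)\to H^0(S;I_S\otimes\Phi^*\iota_*I_Z)=H^0(S\times_\B Z;\F).$$
By the long exact sequence, it is injective if $e\ge d$ and bijective if $e>d$.
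\end{proof}

\begin{proof}[Proof of Theorem B]
We construct admissible complexes $\cF=\cF_0\to\cF_1\to\cdots$ such that $H^i(\B;\cF_j)=0$ for $i<j$. Given $\cF_j$, let $E_j=H^j(\B;\cF_j)$. This space is finite-dimensional, by (B2) and Lemma~\ref{A:depth}. Let $\cF_{j+1}$ be the cone of the tautological map $E_j\otimes\F[-j]\to\cF_j$. Since $H^1(\B;\F)=0$, it has no cohomology on $\B$ in degrees $\le j$.

For $j\geq1$, the complex $\cF_{j+1}$ is clearly admissible. For $j=0$, the tautological map is a map of shifted perverse sheaves. Its kernel is constant, and therefore zero, so $\cF_1$ is admissible as well.

Define $\cL$ by the triangle $\cL\to\cF\to\cF_e$. It is an iterated extension of shifted constant sheaves, so by (B3) its cohomology sheaves are constant. It is zero if $H^*(\B;\cF)=0$. Now apply Theorem~\ref{main} to $\cF_e$, with $\cA=\F$ and $m=e$.
\end{proof}

\section{Brill--Noether loci in Prym varieties}

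\subsection{The class of a locus}

Among the generators in (B4) there is exactly one of degree two, namely the integral over $X$ of the characteristic class of the quadratic invariant. It is a nonzero multiple of the class of the determinant line bundle. We normalize it to have degree one on a Hecke line and call it the {\sl basic class} $\Theta$. Let $J\subseteq H^*(\B;\Q)$ be the ideal generated by the remaining generators.

\begin{lemma}\label{killJ}
The ideal $J$ pulls back to zero on every Hecke cube and on the Prym variety of every cameral pair.
\end{lemma}
\begin{proof}
In each case we show that the characteristic class of an invariant polynomial of degree $j$ vanishes if $j\ge3$, and has K\"unneth type $(2,2)$ if $j=2$.

The family over a cube is constant outside disjoint discs around the points $x_i$, and on the $i$th disc it depends only on the $i$th coordinate. So its characteristic classes of degree $2j\geq 4$ are sums of classes pulled back from the surfaces $X\times\Pee^1$. For these the assertion is clear.

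For a Prym variety we may pull back to $Y\times P$. By Lemma~\ref{prymspectral}, the class is then a polynomial of degree $j$ in the $c_1(L_\beta)$. By (S1), these lie in $H^2(Y)\oplus\bigl(H^1(Y)\otimes H^1(P)\bigr)$. A product of two such classes has type $(2,2)$, and a product of three is zero.
\end{proof}

Let $Z\subseteq\B$ be irreducible and closed of codimension $d$. By (B4), there is a rational number $\delta(Z)$ such that
$$[Z]\equiv\delta(Z)\,\Theta^d/d!\pmod J.$$
By Lemma~\ref{killJ}, $\delta(Z)$ is the degree of $h^*[Z]$ for any Hecke cube $h$ of dimension $d$. By the same lemma, $\Phi^*[Z]=\delta(Z)\theta^d/d!$, where $\theta=\Phi^*\Theta$. The next proposition therefore completes the proof of Theorem A.

\begin{proposition}
The number $\delta(Z)$ is a positive integer.
\end{proposition}
\begin{proof}
Let $\xi$ be a smooth point of $Z$. By (H2), the tangent directions of the Hecke lines at the points of any infinite subset of $X$ span $H^1(X;\ad\xi)$. So there are $d$ Hecke lines through $\xi$, at distinct points of $X$, whose directions form a basis of the normal space to $Z$. Form $\U$ and $\Hk$ using these points. Then $\ev^{-1}(Z)$ is irreducible, of the same dimension as $\Hk$, and $q\colon\ev^{-1}(Z)\to\Hk$ is \'etale at one point. Hence a general cube meets $Z$ transversally in a finite nonempty set, whose cardinality is $\delta(Z)$.
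\end{proof}

We compute $\delta$ for the strata of $G$-bundles on $\Pee^1$. Let $s_0,\dots,s_r$ be the simple reflections of the affine Weyl group $W\ltimes\Lambda$. Let $g_0=1$, and let $g_1,\dots,g_r$ be the coefficients of $\widetilde\alpha^\vee$ in the simple coroots. For dominant $\mu\in\Lambda$, let $Z_\mu$ be the closure of the bundle of type $\mu$, and let $w_\mu$ be the shortest element of the double coset $W\mu W$. The length $d$ of $w_\mu$ is the codimension of $Z_\mu$, namely $\sum_{\alpha>0}\max(\alpha(\mu)-1,0)$.

\begin{proposition}\label{words}
We have $\delta(Z_\mu)=\sum g_{i_1}g_{i_2}\cdots g_{i_d}$, where the sum is over all reduced expressions $w_\mu=s_{i_1}s_{i_2}\cdots s_{i_d}$.
\end{proposition}
\begin{proof}
Modifying the trivial bundle at one point defines a morphism $\Gr\to\B$. It pulls $Z_\mu$ back to the opposite Schubert variety of $w_\mu$, whose class is dual to the element $\sigma_{w_\mu}$ of the Schubert basis of $H_*(\Gr)$. Under the homotopy equivalence $\Gr\simeq\Omega^2BG$, modification in disjoint discs is the Pontryagin product. So a Hecke cube through the trivial bundle represents the image of $\sigma_{s_0}^d$, and $\delta(Z_\mu)$ is the coefficient of $\sigma_{w_\mu}$ in $\sigma_{s_0}^d$.

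By Lam and Shimozono \cite[Proposition 2.17]{LS}, $\sigma_{s_0}\sigma_w=\sum g_i\sigma_{s_iw}$. Here the sum is over those $i$ for which $s_iw$ is longer than $w$ and is shortest in its coset $s_iwW$. Iterating this formula gives the result.
\end{proof}

For $SL_n$ all of the $g_i$ are $1$, and Proposition~\ref{words} is the formula of Larson, Larson and Vogt \cite{LLV}.

\subsection{The classical cases and other examples}

Let $C$ be a smooth curve, and choose a map $f\colon C\to\Pee^1$ of large degree $n$. The bundles $f_*L$, for $L$ of a fixed degree, have rank $n$ and fixed Euler characteristic $\chi$. Let $u$ and $v=u-\chi$ be positive. The bundles of this rank and Euler characteristic with $h^0\ge u$ are the specializations of
$$\scrO^{\oplus u}\oplus\scrO(-1)^{\oplus(n-u-v)}\oplus\scrO(-2)^{\oplus v}.$$
They form an irreducible substack of codimension $uv$. In this case Theorem A gives the existence theorem of \cite{Ke,KL} and the connectedness theorem of \cite{FL}.

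Next let $\widetilde C\to C$ be an \'etale double cover, and let $L$ be a line bundle on $\widetilde C$ with norm $K_C$. Its direct image on $\Pee^1$ carries a nondegenerate quadratic form with values in $K_{\Pee^1}$, and the anti-invariant functions on $\widetilde C$ define a cameral pair of type $D_n$. For $u$ of the same parity as $h^0(L)$, the condition $h^0\ge u$ has codimension $u(u-1)/2$, and Theorem A(i) is the existence theorem of \cite{Ber}.

For $G=E_8$ and $X=\Pee^1$, the first two unstable strata have codimensions $1$ and $14$. With the numbering of Bourbaki, the second corresponds to
$$w_\mu=s_0s_8s_7s_6s_5s_4\,s_2s_3\,s_4s_5s_6s_7s_8s_0.$$
This element has two reduced expressions, so $\delta(Z_\mu)=2\cdot(6!)^2\cdot3\cdot4$. Thus every Prym variety of type $E_8$ over $\Pee^1$ of dimension at least $14$ meets $Z_\mu$. If the dimension is exactly $14$ and the locus is finite, it has $12441600\cdot\theta^{14}/14!$ points, counted with multiplicity. In higher dimensions the locus is connected.

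Finally let $X$ be an elliptic curve. The Atiyah--Bott stratum with dominant Harder--Narasimhan type $\mu$ is irreducible of codimension $\sum_{\alpha>0}\alpha(\mu)$. Every spectral family of at least this dimension meets its closure, and an irreducible family of larger dimension meets it in a connected set. By \cite[\S3]{FM}, the least codimension of an unstable stratum of $G$-bundles is $r+1$. So a spectral family of semistable $G$-bundles on $X$ has dimension at most $r$. The family of all $T$-bundles of degree zero attains this bound.

\subsection{Covers with many branch points}

In this subsection $(\xi,\fc)$ is a cameral pair for which $\Gamma$ acts transitively on $R$. The proof of the next proposition follows the idea of the Grauert--M\"ulich theorem.

\begin{proposition}\label{GM}
Let $V$ be an irreducible component of the locus where $\Phi\colon P\to\B$ is not smooth, and let $k$ be its codimension in $P$. Then
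$$k+1\ \ge\ \frac{b-4|R|(g-1)}{|R|(|R|-1)}.$$
\end{proposition}
\begin{proof}
For a member $\xi'$ of the family, let $\fm=\fc^\perp\subseteq\ad\xi'$. It is the dual of $\ad\xi'/\fc$, so it has rank $|R|$ and degree $-b/2$. By \eqref{dPhi} and Serre duality, $H^0(X;\fm\otimes K_X)\neq0$ at every point of $V$. Hence the largest Harder--Narasimhan slope of $\fm$ is at least $2-2g$ there.

Take a general point of $V$. Near this point $V$ is smooth, and the Harder--Narasimhan filtration of $\fm$ varies in a family over $V$. Let $\fm'$ be a nonzero proper term of the filtration, let $\fm''=\fm/\fm'$, and let $\gamma=\mu_{\min}(\fm')-\mu_{\max}(\fm'')$ be the gap between the slopes. We claim that $\gamma\le k+1$.

The bracket defines a homomorphism of sheaves $a\colon\fc\to\mathcal{H}om(\fm',\fm'')$. It is nonzero, because a subbundle of $\fm$ stable under $\fc$ is generically the sum of the root spaces of a $\Gamma$-stable set of roots. The Kodaira--Spencer map of the family of bundles $\fm$ is induced by the bracket, up to a scalar. Since $\fm'$ deforms along $V$, the map $H^1(a)$ vanishes on the tangent space to $V$. So $H^1(a)$ has rank at most $k$, and the same is true of its transpose
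$$H^0(X;\mathcal{H}om(\fm'',\fm')\otimes K_X)\to H^0(X;\fc^*\otimes K_X).$$
All slopes of the bundle on the left are at least $\gamma+2g-2$. Choose $x\in X$ at which $a$ does not vanish. For each integer $j$ with $0\le j<\gamma-1$, the twist of this bundle by $\scrO_X(-jx)$ is generated by its sections. Hence the image of the transpose contains a section vanishing to order exactly $j$ at $x$. These sections are linearly independent, so $k\ge\gamma-1$, as claimed.

Thus, if the $|R|$ slopes of $\fm$ are listed in order with multiplicity, consecutive ones differ by at most $k+1$. The largest then exceeds the mean by at most $(|R|-1)(k+1)/2$. We conclude that
$$2-2g\ \le\ -\frac b{2|R|}+\frac{(|R|-1)(k+1)}2,$$
which is the stated inequality.
\end{proof}

\begin{proof}[Proof of Theorem C]
By Proposition~\ref{GM}, $\Phi$ is smooth on an open set $P^0$ whose complement has codimension at least $d+2$. Let $\widetilde Z$ be the normalization of $Z$, let $V=P\times_\B\widetilde Z$, and let $V^0$ be the part of $V$ over $P^0$. Since $\B$ is smooth, every component of $V$ has dimension at least $\dim P-d$. As $V\to P$ is finite, $V^0$ is dense in $V$. Moreover $V^0$ is smooth over $\widetilde Z$, so it is normal of pure dimension $\dim P-d$.

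Let $S\subseteq P$ be a general complete intersection of very ample divisors, of dimension $d+1$. It is irreducible and contained in $P^0$. Its inverse image in $V$ meets every irreducible component of $V$ and lies in $V^0$. By Corollary~\ref{conn}, this inverse image is nonempty and connected. The irreducible components of the normal scheme $V^0$ are disjoint, so there is exactly one. Hence $\Phi^{-1}(Z)$ is irreducible of codimension $d$. Its image is dense in $Z$, because $V^0\to\widetilde Z$ is smooth.

For the last assertion, take $Z$ to be the closure of a given bundle $\xi'$. It has codimension $h^1(X;\ad\xi')$ and contains $\xi'$ as an open point.
\end{proof}

\appendix
\section*{Appendix: Perverse sheaves and vanishing cycles}
\setcounter{section}{1}
\setcounter{subsection}{0}

In this appendix, schemes are of finite type over an algebraically closed field in which $\ell$ is invertible.

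\subsection{Lower bounds on degrees}

\begin{lemma}\label{A:depth}
Let $K\in\pD^{\ge a}(V)$. Let $V'\subseteq V$ be closed of dimension at most $n$, and let $j$ be the inclusion of its complement. If $K$ is supported on $V'$, then $K$ lies in degrees $\ge a-n$. In general, the cone of $K\to Rj_*j^*K$ lies in degrees $\ge a-n-1$.
\end{lemma}
\begin{proof}
A perverse sheaf on a scheme of dimension at most $n$ lies in degrees $\ge-n$. This gives the first statement. For the second, let $i$ be the inclusion of $V'$. The cone is $i_*i^!K[1]$, and $i^!$ preserves $\pD^{\ge a}$.
\end{proof}

\begin{lemma}\label{A:pull}
Let $F$ be smooth of dimension $N$, and let $\Psi\colon S\times F\to\B$ be any morphism. If $\cA\in\pD^{\ge e}(S)$ and $\cF$ is admissible, then $\pr^*\cA\otimes\Psi^*\cF\in\pD^{\ge e+N}(S\times F)$.
\end{lemma}
\begin{proof}
\'Etale locally, $\Psi$ lifts to a smooth chart $V\to\B$, of dimension $v$ say. The external product of $\cA$, $\F$ and $\cF$ on $S\times F\times V$ lies in $\pD^{\ge e+N+v}$ \cite[4.2.8]{BBD}. Our complex is its restriction to the graph of the lift, which is locally defined by $v$ equations. Restriction to the zero set of one function lowers perverse degrees by at most one \cite[4.1.10]{BBD}.
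\end{proof}

\subsection{Criteria for local constancy}

For a function $u\colon V\to\mathbb A^1$, the nearby and vanishing cycles of $K$ fit into a triangle $K|u^{-1}(0)\to\psi_uK\to\phi_uK$. We use the following properties.
\begin{enumerate}
\item[(V1)] Vanishing cycles commute with proper direct images.
\item[(V2)] The functor $\phi_u[-1]$ is $t$-exact for the perverse $t$-structure. This is a theorem of Gabber; see \cite[\S4]{Il}.
\item[(V3)] Suppose that $K$ is pulled back by a morphism $v\colon V\to V_1$. Then $\phi_uK$ vanishes at every point where $(v,u)\colon V\to V_1\times\mathbb A^1$ is smooth. This follows from smooth base change and \cite[2.16]{Del}. By passing to a chart, it holds also if $V_1$ is a stack.
\end{enumerate}

\begin{lemma}\label{A:const}
Let $V$ be smooth over $\Cee$, and let $K$ lie in degrees $\ge i_0$. Suppose that $\phi_uK$ lies in degrees $>i_0$ for every locally defined function $u$ with nowhere vanishing differential. Then $\cH=\cH^{i_0}(K)$ is locally constant.
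\end{lemma}
\begin{proof}
Let $D$ be the closed set of points near which $\cH$ is not locally constant, and suppose that it is nonempty. Near a smooth point $x$ of $D$, the set $D$ lies in a smooth hypersurface $u=0$. The Milnor fibers of $u$ are balls on which $\cH$ is constant. So the hypothesis says that, at each point of the hypersurface, the stalk of $\cH$ maps isomorphically to the stalks at nearby points off the hypersurface. It follows that the map from the constant sheaf with fiber $\cH_x$ to $\cH$, defined near $x$, is an isomorphism, first off the hypersurface and then on it. This contradicts $x\in D$.
\end{proof}

In positive characteristic the argument just given fails, because of wild ramification. We use instead a theorem of Beilinson \cite[Theorem 1.5 and Lemma 2.1]{Be}. It implies that a complex on a smooth variety has locally constant cohomology sheaves if it is locally acyclic with respect to every smooth morphism from a Zariski open subset to $\mathbb A^1$.

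\begin{lemma}\label{A:beil}
Let $V$ be smooth of dimension $N$. Suppose that $\phi_uK[-1]\in\pD^{\ge a}$ for every function $u$ with nowhere vanishing differential on a Zariski open subset of $V$. Then $\cH^i(K)$ is locally constant for $i<a-N$.
\end{lemma}
\begin{proof}
Let $K'\to K\to K''$ be the perverse truncation triangle, with $K'\in\pD^{<a}$ and $K''\in\pD^{\ge a}$. By (V2), $\phi_uK'=0$ for all such $u$. Since we may subtract any constant from $u$, the complex $K'$ is locally acyclic with respect to $u$. By Beilinson's theorem, its cohomology sheaves are locally constant. By Lemma~\ref{A:depth}, $K''$ lies in degrees $\ge a-N$. Hence $\cH^i(K)=\cH^i(K')$ for $i<a-N$.
\end{proof}

\end{document}
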